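\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Counting cocycles for arithmetic groups]{A short proof that noncocompact arithmetic groups over function fields have an infinite virtual cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a residually $p$-finite subgroup of finite index in an isotropic $S$-arithmetic group over a global function field of characteristic $p$, and let $k$ be the dimension of its Euclidean building. Wortman proved that ${\rm H}^k(\Gamma;\Fp)$ is infinite. We give a short proof by elementary homological algebra. Apart from standard facts, it uses only the statement that $\Gamma$ is of type $F_{k-1}$.
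\end{abstract}

\maketitle

Fix a global function field $K$ of characteristic $p$ and a finite nonempty set $S$ of places of $K$. Write $\OS$ for the ring of $S$-integers and $K_v$ for the completion at a place $v$. Let ${\bf G}\leq{\bf GL_n}$ be a $K$-group that is connected, noncommutative, and absolutely almost simple. The group ${\bf G}(\OS)={\bf G}(K)\cap{\bf GL_n}(\OS)$ acts on a Euclidean building of dimension
$$k({\bf G},S)=\sum_{v\in S}\operatorname{rank}_{K_v}{\bf G}.$$

A group has \emph{type $F_m$} if it admits a classifying space with finitely many cells in each dimension up to $m$. When $\bf G$ is $K$-isotropic, the finiteness properties of ${\bf G}(\OS)$ break down in dimension $k({\bf G},S)$. Stuhler \cite{St} discovered this for ${\bf SL_2}$, where the dimension is $|S|$.

\begin{theorem}[Stuhler]\label{t:st}
Every finite-index subgroup $\Gamma\leq{\bf SL_2}(\OS)$ has type $F_{|S|-1}$. If all torsion in $\Gamma$ is $p$-torsion, then ${\rm H}^{|S|}(\Gamma;\Fp)$ is infinite.
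\end{theorem}

The first assertion holds in general, by the Rank Theorem of Bux-K\"ohl-Witzel \cite{BKW}. A recent preprint of K\"ohl \cite{Ko} offers a second proof.

\begin{theorem}[Bux-K\"ohl-Witzel]\label{t:bkw}
For $K$-isotropic $\bf G$, the group ${\bf G}(\OS)$ has type $F_{k({\bf G},S)-1}$.
\end{theorem}

Bux-Wortman \cite{BW} had shown that type $F_{k({\bf G},S)}$ fails, and Gandini \cite{Ga} noticed that this failure also follows from a theorem of Kropholler \cite{Kr}. The failure of type $F_m$ does not by itself make any cohomology group with trivial coefficients infinite. That stronger conclusion was reached by Wortman \cite{W} for groups that are \emph{residually $p$-finite}, meaning that each nontrivial element survives in some quotient that is a finite $p$-group.

\begin{theorem}[Wortman]\label{t:mt}
Let $\bf G$ be $K$-isotropic. Then ${\rm H}^{k({\bf G},S)}(\Gamma;\Fp)$ is infinite for every residually $p$-finite subgroup $\Gamma$ of finite index in ${\bf G}(\OS)$.
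\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{t:mt}. The argument in \cite{W}, which is the only earlier one we know, works inside the proof of Theorem~\ref{t:bkw}. It uses the reduction theory and the Morse function of \cite{BKW}, together with Schulz's theorem on hemisphere complexes \cite{Sc}, to build disks that reach far into a cusp. It then constructs an auxiliary highly connected complex and finishes with two spectral sequences. We use none of these steps. We need only the statement of Theorem~\ref{t:bkw}, and the rest of the argument applies to abstract groups.

\begin{theorem}\label{t:gen}
Let $k\geq 1$. Suppose a group $\Gamma$ acts simplicially, with finite stabilizers, on a contractible $k$-dimensional simplicial complex $X$, and that
\begin{enumerate}
\item[(i)] $\Gamma$ has type $F_{k-1}$,
\item[(ii)] $\Gamma$ has finite subgroups of arbitrarily large order, and
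\item[(iii)] $\Gamma$ is residually $p$-finite.
\end{enumerate}
Then ${\rm H}^k(\Gamma;\Fp)$ is infinite.
\end{theorem}

Hypothesis (iii) cannot be omitted. The group $\Z[1/p]/\Z$ is an ascending union of finite groups, so it acts on a tree with finite stabilizers, yet it has no nonzero homomorphism to $\Fp$.

\subsection{Outline of the proof}
Take any chain map from a free resolution of $\Z$ over $\Z\Gamma$ to the chain complex of $X$. Its image must involve infinitely many orbits of $k$-simplices, since otherwise clearing denominators would bound the orders of the finite subgroups of $\Gamma$. By residual $p$-finiteness, each orbit that is involved gives a nonzero $k$-cocycle with values in $\Fp$. Chains have finite support, so infinitely many of these cocycles are distinct. There are only finitely many $k$-coboundaries, because $\Gamma$ has type $F_{k-1}$.

\subsection{Sources of the ideas}
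Proposition~\ref{p:orbits} is a chain-level variant of Kropholler's bound on the orders of finite subgroups \cite{Kr}, in the sharper form given by Leary-Nucinkis \cite[Proposition 1]{LN}. Gandini \cite{Ga} first applied that bound to these arithmetic groups. The idea of finding an invariant functional by passing to a finite $p$-quotient, used in Lemma~\ref{l:functional}, is Wortman's \cite{W}. What we add is that the two ideas can be applied to an arbitrary chain map, one orbit at a time, so that no cycles have to be constructed.

\section{Preliminaries on ${\bf G}(\OS)$ and its action on a Euclidean building}\label{s:prelim}

This section records the two standard facts about ${\bf G}(\OS)$ that we need.

\subsection{Euclidean building}\label{s:building}
The product of the Bruhat-Tits buildings of the groups ${\bf G}(K_v)$, $v\in S$, is a contractible polysimplicial complex of dimension $k({\bf G},S)$, and $\prod_{v\in S}{\bf G}(K_v)$ acts on it with compact cell stabilizers \cite[Section 2]{T}. The subgroup ${\bf G}(\OS)$ is discrete, since $\OS$ is discrete in $\prod_{v\in S}K_v$. Hence ${\bf G}(\OS)$ acts simplicially, with finite stabilizers, on the barycentric subdivision.

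\subsection{Finite subgroups}

\begin{lemma}\label{l:torsion}
If $\bf G$ is $K$-isotropic, then every finite-index subgroup $\Gamma\leq{\bf G}(\OS)$ has finite subgroups of arbitrarily large order.
\end{lemma}

\begin{proof}
The group $\bf G$ has a proper $K$-parabolic subgroup. Its unipotent radical is nontrivial and is a successive extension of vector groups over $K$ \cite[Expos\'e XXVI, 2.1]{SGA}. So there is an injective $K$-homomorphism $u:{\bf G}_a\to{\bf G}$. Write $u(x)=1+A_1x+\dots+A_dx^d$, where the $A_i$ are matrices over $K$, and choose a nonzero $c\in\OS$ such that every $cA_i$ has entries in $\OS$. Then $u(c\OS)$ is a subgroup of ${\bf G}(\OS)$. It is an infinite abelian group of exponent $p$, and therefore so is its intersection with $\Gamma$.
\end{proof}

\section{A chain map that meets infinitely many orbits}\label{s:map}

In this section and the next, $\Gamma$, $X$, and $k$ are as in Theorem~\ref{t:gen}. Modules are left modules, and $\Gamma$ acts trivially on $\Z$, $\Q$, and $\Fp$. We use the comparison theorem of homological algebra \cite[I.7]{Br}: a homomorphism of modules $M\to M'$ lifts to a chain map from any projective resolution of $M$ to any resolution of $M'$, and the lift is unique up to chain homotopy.

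\subsection{Two resolutions}
By (i), there is a free resolution $R_*\to\Z$ over $\Z\Gamma$ in which $R_0,\dots,R_{k-1}$ are finitely generated.

Let $C_*$ be the integral simplicial chain complex of $X$. It is a resolution of $\Z$ because $X$ is contractible, and $C_i=0$ for $i>k$. After a barycentric subdivision, we may orient the simplices of $X$ in a $\Gamma$-invariant way. Then each $C_i$ is a direct sum of modules $L_\sigma=\Z[\Gamma\sigma]$, one for each orbit of $i$-simplices. Let $N_\sigma\in\Z\Gamma$ be the sum of the elements of the finite stabilizer $\Gamma_\sigma$. The rule $\gamma\sigma\mapsto\gamma N_\sigma$ defines an isomorphism of $L_\sigma$ with a left ideal of $\Z\Gamma$:
\begin{equation}\label{e:ideal}
L_\sigma\cong\Z\Gamma N_\sigma .
\end{equation}
Since $N_\sigma/|\Gamma_\sigma|$ is an idempotent, $L_\sigma\otimes\Q$ is a direct summand of $\Q\Gamma$. Thus $C_*\otimes\Q$ is a projective resolution of $\Q$ over $\Q\Gamma$.

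\subsection{Definition of $\psi_\sigma$}
Choose a chain map $\psi:R_*\to C_*$ over $\Z\Gamma$ that lifts the identity of $\Z$. Let $Y$ be a set of orbit representatives for the $k$-simplices of $X$, so that $C_k=\bigoplus_{\sigma\in Y}L_\sigma$. For $\sigma\in Y$, let
$$\psi_\sigma:R_k\longrightarrow L_\sigma$$
be the corresponding component of $\psi$. We will show that infinitely many of these components are nonzero, using the following standard computation.

\begin{lemma}\label{l:shift}
Let $P$ be a finite group and let $I\subseteq\Z P$ be the augmentation ideal. For $j\geq1$, let $P$ act diagonally on the tensor power $I^{\otimes j}$ over $\Z$. Then ${\rm H}^j(P;I^{\otimes j})\cong\Z/|P|\Z$.
\end{lemma}

\begin{proof}
As $P$ is finite, free $\Z P$-modules have no cohomology in positive degrees \cite[III.5--6]{Br}. The augmentation maps $(\Z P)^P$ onto $|P|\Z$, so the long exact sequence of $0\to I\to\Z P\to\Z\to0$ gives ${\rm H}^1(P;I)\cong\Z/|P|\Z$. Tensoring with the free abelian group $I^{\otimes j}$ gives an exact sequence
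$$0\longrightarrow I^{\otimes(j+1)}\longrightarrow\Z P\otimes I^{\otimes j}\longrightarrow I^{\otimes j}\longrightarrow0$$
whose middle term is free over $\Z P$. Hence ${\rm H}^{j+1}(P;I^{\otimes(j+1)})\cong{\rm H}^j(P;I^{\otimes j})$ for $j\geq 1$.
\end{proof}

\begin{proposition}\label{p:orbits}
The set $Y'=\{\,\sigma\in Y\mid\psi_\sigma\neq0\,\}$ is infinite.
\end{proposition}

\begin{proof}
Suppose $Y'$ is finite. The module $\psi(R_i)$ is finitely generated for $i<k$, lies in $\bigoplus_{\sigma\in Y'}L_\sigma$ for $i=k$, and is zero for $i>k$. So the entire image of $\psi$ lies in the $\Z\Gamma$-span of finitely many simplices $\tau_1,\dots,\tau_r$.

Because $C_*\otimes\Q$ is a projective resolution, the identity of $\Q$ lifts to a chain map $\rho:C_*\otimes\Q\to R_*\otimes\Q$ over $\Q\Gamma$. Regard $C_*$ and $R_*$ as subcomplexes of $C_*\otimes\Q$ and $R_*\otimes\Q$, and choose an integer $m\geq1$ such that $m\rho(\tau_1),\dots,m\rho(\tau_r)$ all lie in $R_*$. Then
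$$\theta=m\,\rho\circ\psi$$
maps $R_*$ into $R_*$. It is a chain map over $\Z\Gamma$ that lifts multiplication by $m$ on $\Z$, so it is chain homotopic to multiplication by $m$ on $R_*$. Moreover $\theta$ is zero on $R_{k+1}$, since $C_{k+1}=0$.

Let $P\leq\Gamma$ be finite. Then $R_*$ is also a free resolution of $\Z$ over $\Z P$. For any $\Z P$-module $M$, the map that $\theta$ induces on ${\rm H}^{k+1}(P;M)$ is therefore both zero and multiplication by $m$. Taking $M=I^{\otimes(k+1)}$ as in Lemma~\ref{l:shift}, we find that $|P|$ divides $m$. As $m$ does not depend on $P$, this contradicts (ii).
\end{proof}

\section{An infinite family of cocycles for $\Gamma$}\label{s:cocycles}

\subsection{Invariant functionals}
The next lemma is the only place where (iii) is used.

\begin{lemma}\label{l:functional}
Every nonzero left ideal $M\subseteq\Z\Gamma$ admits a nonzero $\Gamma$-invariant homomorphism $M\to\Fp$.
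\end{lemma}

\begin{proof}
Choose a nonzero $x\in M$. A finite product of finite $p$-groups is a finite $p$-group, so by (iii) there is a homomorphism from $\Gamma$ onto a finite $p$-group $Q$ that is injective on the support of $x$. Let $q$ be a power of $p$ that exceeds the absolute values of the coefficients of $x$. Then $x$ has nonzero image in $(\Z/q\Z)[Q]$. So the image $\overline M$ of $M$ in this ring is a nonzero finite abelian $p$-group, on which $\Gamma$ acts through $Q$.

The order of $\Hom(\overline M,\Fp)$ is divisible by $p$, and so is the size of each $Q$-orbit in it that is not a fixed point. Hence $0$ is not the only fixed point. Compose a nonzero fixed point with the surjection $M\to\overline M$.
\end{proof}

\subsection{Cocycles}
Let $\sigma\in Y'$. By (\ref{e:ideal}), the module $\psi_\sigma(R_k)$ is isomorphic to a nonzero left ideal of $\Z\Gamma$. Lemma~\ref{l:functional} provides a nonzero $\Gamma$-invariant homomorphism $\varphi_\sigma:\psi_\sigma(R_k)\to\Fp$, and we set
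$$\Phi_\sigma=\varphi_\sigma\circ\psi_\sigma\in\Hom_\Gamma(R_k,\Fp).$$

\begin{proposition}\label{p:cocycles}
Each $\Phi_\sigma$ is a cocycle, and $\{\,\Phi_\sigma\mid\sigma\in Y'\,\}$ is an infinite set.
\end{proposition}

\begin{proof}
If $y\in R_{k+1}$, then $\psi(\partial y)=\partial\psi(y)=0$ because $C_{k+1}=0$. Thus $\psi_\sigma(\partial y)=0$, and $\Phi_\sigma$ is a cocycle.

Since $\varphi_\sigma$ is nonzero on $\psi_\sigma(R_k)$, there is some $x\in R_k$ with $\Phi_\sigma(x)\neq0$. The chain $\psi(x)$ involves only finitely many simplices, so $\Phi_\tau(x)=0$ for all but finitely many $\tau\in Y'$. Therefore the map $\sigma\mapsto\Phi_\sigma$ has finite fibers. Its domain $Y'$ is infinite by Proposition~\ref{p:orbits}, so its image is infinite.
\end{proof}

\section{Proofs of Theorems~\ref{t:gen} and~\ref{t:mt}}\label{s:end}

\subsection{Proof of Theorem~\ref{t:gen}}
The complex $\Hom_\Gamma(R_*,\Fp)$ computes ${\rm H}^*(\Gamma;\Fp)$. It has infinitely many $k$-cocycles by Proposition~\ref{p:cocycles}. It has only finitely many $k$-coboundaries, because $R_{k-1}$ is finitely generated and so $\Hom_\Gamma(R_{k-1},\Fp)$ is finite. Hence ${\rm H}^k(\Gamma;\Fp)$ is infinite. \qed

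\subsection{Proof of Theorem~\ref{t:mt}}
Let $k=k({\bf G},S)$, which is positive since $\bf G$ is $K$-isotropic. By Section~\ref{s:building}, $\Gamma$ acts simplicially, with finite stabilizers, on a contractible $k$-dimensional simplicial complex. Type $F_{k-1}$ passes to subgroups of finite index, so Theorem~\ref{t:bkw} gives (i). Lemma~\ref{l:torsion} gives (ii), and (iii) is assumed. Now apply Theorem~\ref{t:gen}. \qed

\begin{thebibliography}{99}

\bibitem{Br} Brown, K., \textit{Cohomology of groups.} Graduate Texts in Mathematics \textbf{87}, Springer (1982).

\bibitem{BKW} Bux, K.-U., K\"ohl, R., and Witzel, S., \textit{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem.} Ann. of Math. \textbf{177} (2013), 311--366.

\bibitem{BW} Bux, K.-U., and Wortman, K., \textit{Finiteness properties of arithmetic groups over function fields.} Invent. Math. \textbf{167} (2007), 355--378.

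\bibitem{SGA} Demazure, M., and Grothendieck, A., \textit{Sch\'emas en groupes III (SGA 3).} Lecture Notes in Mathematics \textbf{153}, Springer (1970).

\bibitem{Ga} Gandini, G., \textit{Bounding the homological finiteness length.} Bull. Lond. Math. Soc. \textbf{44} (2012), 1209--1214.

\bibitem{Ko} K\"ohl, R., \textit{Filling functions of $S$-arithmetic groups over global fields: the Bux-Wortman conjecture.} Preprint (2026), arXiv:2612.48275.

\bibitem{Kr} Kropholler, P., \textit{On groups of type $(FP)_\infty$.} J. Pure Appl. Algebra \textbf{90} (1993), 55--67.

\bibitem{LN} Leary, I., and Nucinkis, B., \textit{Bounding the orders of finite subgroups.} Publ. Mat. \textbf{45} (2001), 259--264.

\bibitem{Sc} Schulz, B., \textit{Spherical subcomplexes of spherical buildings.} Geom. Topol. \textbf{17} (2013), 531--562.

\bibitem{St} Stuhler, U., \textit{Homological properties of certain arithmetic groups in the function field case.} Invent. Math. \textbf{57} (1980), 263--281.

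\bibitem{T} Tits, J., \textit{Reductive groups over local fields.} Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\bibitem{W} Wortman, K., \textit{An infinitely generated virtual cohomology group for noncocompact arithmetic groups over function fields.} Groups Geom. Dyn. \textbf{10} (2016), 91--115.

\end{thebibliography}
\end{document}
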